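\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\title[Distance-like functions under sharp curvature assumptions]{Distance-like functions and Sobolev spaces\\ under sharp curvature assumptions}
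\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct distance-like functions with controlled Hessian on complete manifolds whose Ricci curvature and conjugate radius are bounded from below in terms of an arbitrary non-decreasing function of the distance. Control up to order $k\ge3$ follows from bounds on $k-3$ derivatives of the Ricci tensor and a Dini condition. The main tool is the Lipschitz endpoint of the Anderson--Cheeger estimate in harmonic coordinates. Without the Dini condition, and under an optimal restriction on the growth of the bounds, we prove that compactly supported functions are dense in $W^{k,p}$ for every $p\in[1,\infty)$. Examples show that the number of derivatives is optimal in both results. We also prove that Ricci bounds alone do not suffice. In every dimension $m\ge4$ there is a complete manifold whose Ricci tensor is bounded with all its derivatives, which has no exhaustion function with bounded Hessian, and on which the density property in $W^{2,p}$ and the $L^p$ Calder\'on--Zygmund inequality fail for every $p>2$.
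\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Distance-like functions of higher order}
Throughout, $(M^m,g)$ is a complete, connected, non-compact Riemannian manifold with $m\ge2$, and $r$ is the distance from a point $o\in M$. As $r$ is merely Lipschitz, localization arguments use a \emph{distance-like function} in its place, that is, a smooth function comparable to $r$ outside a compact set. By a theorem of M.~P.~Gaffney \cite{Ga}, there is always one with bounded gradient. A bound on the Hessian requires geometric assumptions. It is available when the sectional curvature is bounded \cite{CG,Ta}, and when $|\Ric|$ is bounded and either the injectivity radius is positive \cite{RV} or small balls have almost Euclidean volume \cite{Hu}. Unbounded geometries were treated by D.~Impera, M.~Rimoldi and G.~Veronelli, first at order two \cite{IRV1} and then at every order. Theirs is the most general result we know of.

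\begin{proposition}[Theorem 1.2 in \cite{IRV2}]\label{p:IRV}
Let $k\ge2$ and let $\lambda$ be a smooth function satisfying conditions (A1)--(A4) of \cite{IRV2}. Assume that $|\nabla^j\Ric|\le\lambda(r)^{2+j}$ for $0\le j\le k-2$, and that either $\inj\ge i_0/\lambda(r)$ or $|\Sect|\le D^2\lambda(r)^2$, with $i_0,D>0$. Then there is a distance-like function $H$ with $|\nabla^jH|\le C\max\{\lambda(r)^{j-1},1\}$ for $1\le j\le k$.
\end{proposition}

Conditions (A1)--(A4) require, among other things, that $t\lambda'(t)$ be comparable to $\lambda(t)$ for large $t$. Thus $\lambda$ grows polynomially.

We shall work with the following conditions on an open set $U\subset M$ and a number $\Lambda>0$.
\begin{itemize}
\item[(C1)] $\Ric\ge-\Lambda^2g$ on $U$.
\item[(C2)] No geodesic segment in $U$ of length less than $1/\Lambda$ has conjugate endpoints.
\item[(C3)] $|\nabla^j\Ric|\le\Lambda^{2+j}$ on $U$ for $0\le j\le k-3$.
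\item[(C4)] If $\gamma\subset U$ is a geodesic segment from $x$ to $y$ of length $L\le1/\Lambda$, with parallel transport $\Pi_\gamma$, then
\[
|\nabla^{k-3}\Ric(y)-\Pi_\gamma\nabla^{k-3}\Ric(x)|\le\Lambda^{k-1}\omega(\Lambda L).
\]
\end{itemize}
Here $\omega:[0,1]\to[0,\infty)$ is a fixed non-decreasing function with $\int_0^1\omega(s)s^{-1}ds<\infty$, for example $\omega(s)=s^\alpha$ with $\alpha>0$. \emph{When $k=2$, conditions (C3) and (C4) are void.} Our main result reads as follows.

\begin{theorem}\label{t:main}
Let $k\ge2$ and let $\lambda:[0,\infty)\to(0,\infty)$ be non-decreasing. Assume that, for every $t>0$, the ball $B_t(o)$ satisfies (C1)--(C4) with $\Lambda=\lambda(t)$. Then there is $H\in C^\infty(M)$ such that
\begin{itemize}
\item[(i)] $r\le H\le r+4/\lambda(0)$;
\item[(ii)] $|\nabla^jH|\le C\lambda(r)^{j-1}$ for $1\le j\le k$, where $C=C(m,k,\omega)$.
\end{itemize}
\end{theorem}

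This contains Proposition \ref{p:IRV} (see Subsection \ref{ss:ass}) and goes beyond it in four ways.
\begin{itemize}
\item For $k=2$ no upper bound on the curvature is assumed. To our knowledge this is new even when $\lambda$ is constant and the injectivity radius is positive.
\item For $k\ge3$ the bound on $\nabla^{k-2}\Ric$ is replaced by Dini continuity of $\nabla^{k-3}\Ric$.
\item The alternative between injectivity radius and sectional curvature is replaced by (C2), which follows from either.
\item The function $\lambda$ needs no regularity and may grow arbitrarily fast.
\end{itemize}

The function $H$ is a staircase. Each step is a cut-off function across an annulus of width about $1/\lambda$, and its derivatives are estimated in harmonic coordinates on the tangent space. The difficulty is at $k=2$, where one needs bounded Christoffel symbols. Under lower bounds on the Ricci curvature and the injectivity radius, M.~T.~Anderson and J.~Cheeger \cite{AC} control the metric in $C^\alpha\cap W^{1,p}$ for all $\alpha<1$ and $p<\infty$. The recent extension to RCD spaces by S.~Honda and R.~Zhang \cite{HZ} reaches the same regularity, and gives Lipschitz metrics under an additional one-sided bound on the sectional curvature. We prove that for smooth manifolds the endpoint $p=\infty$ holds with no further assumption.

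\begin{theorem}\label{t:lip}
There is $r_0=r_0(m)\in(0,1/100)$ with the following property. If $B_1(x)$ satisfies (C1) and (C2) with $\Lambda=1$, then the metric $\exp_x^*g$ has harmonic coordinates centered at $0\in T_xM$, ranging over the Euclidean ball of radius $r_0$, in which
\[
\tfrac12\delta_{ab}\le g_{ab}\le2\delta_{ab},\qquad|\partial g|\le4/r_0.
\]
\end{theorem}

If $\inj(x)\ge1$, these are coordinates on $M$ itself. The idea is that the absence of conjugate points bounds the integral of $\Ric$ along geodesics, and hence the Riesz potential of its \emph{radial} component. The contracted Bianchi identity turns this into a bound on the Riesz potential of the whole Ricci tensor, and this potential controls $\partial g$.

\subsection{Density in Sobolev spaces}
Let $W^{k,p}(M)$ be the space of functions whose covariant derivatives of order $0,\dots,k$ lie in $L^p$, and let $W^{k,p}_0(M)$ be the closure of $C_c^\infty(M)$ in it. The two spaces may differ, as shown by G.~Veronelli \cite{Ve}. By \cite{IRV2} they agree for all $p\in[1,\infty)$ under the assumptions of Proposition \ref{p:IRV}, provided that $\lambda^{1-k}$ is not integrable at infinity. For $p=2$ the same paper gets by with bounds on $\nabla^j\Riem$ for $j\le k-3$. S.~Honda, L.~Mari, M.~Rimoldi and G.~Veronelli \cite{HMRV} extended this to $p\in[1,2]$, and showed that in this range a lower Ricci bound suffices when $k=2$. These arguments rely on Bochner formulas, which do not reach $p>2$. We obtain the whole range.

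\begin{theorem}\label{t:dens}
Let $k\ge2$ and let $\lambda:[0,\infty)\to(0,\infty)$ be non-decreasing, with $\int_0^\infty\lambda^{1-k}=\infty$. Assume that, for every $t>0$, the ball $B_t(o)$ satisfies (C1)--(C3) with $\Lambda=\lambda(t)$. Then $W_0^{k,p}(M)=W^{k,p}(M)$ for every $p\in[1,\infty)$.
\end{theorem}

For instance, $W_0^{3,p}(M)=W^{3,p}(M)$ for every $p\in[1,\infty)$ as soon as $|\Sect|\le C(1+r)$.

\subsection{Ricci bounds alone}
One would like to drop (C2) and keep only assumptions on the Ricci tensor. If $m\le3$ and $|\Ric|$ is controlled this is possible, since $\Ric$ determines $\Riem$. Whether a condition on the injectivity radius is needed for density in $W^{2,p}$ when $|\Ric|$ is bounded is one of the questions listed in \cite{HMRV}. The next theorem shows that from dimension four on, no bound on $\Ric$ and its derivatives can replace (C2).

\begin{theorem}\label{t:GH}
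For every $m\ge4$ there is a complete manifold $M^m$ with $\sup_M|\nabla^j\Ric|<\infty$ for all $j\ge0$ and such that:
\begin{itemize}
\item[(a)] for some $c>0$, no smooth exhaustion function $H$ satisfies $|\nabla^2H|=O(e^{cr})$;
\item[(b)] $W_0^{k,p}(M)\ne W^{k,p}(M)$ whenever $k\ge2$, $p\in[1,\infty)$ and $(k-1)p>2$;
\item[(c)] for every $p\in(2,\infty)$, the Calder\'on--Zygmund inequality $\|\nabla^2u\|_{L^p}\le C(\|u\|_{L^p}+\|\Delta u\|_{L^p})$ fails on $C_c^\infty(M)$.
\end{itemize}
\end{theorem}

For $k=2$ the range in (b) is optimal by \cite{HMRV}. The only pair left undecided is $(k,p)=(3,1)$. The inequality in (c) does hold if the injectivity radius is also positive \cite{GP}, or if the sectional curvature is bounded \cite{HW}.

\subsection{Optimality of the other assumptions}
The growth rate and the number of derivatives cannot be improved either.

\begin{theorem}\label{t:sharp}
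Let $m\ge2$.
\begin{itemize}
\item[(a)] Let $k\ge2$ and let $\lambda>0$ be non-decreasing with $\int_0^\infty\lambda^{1-k}<\infty$. There is a complete $M^m$ with $|\nabla^j\Riem|\le C_j\lambda(r)^{2+j}$ for all $j\ge0$, and with $W_0^{k,p}(M)\ne W^{k,p}(M)$ for all $p\in[1,\infty)$.
\item[(b)] Let $k\ge4$. There is a complete $M^m$ with $\nabla^j\Riem$ bounded for $j\le k-4$, and with $W_0^{k,p}(M)\ne W^{k,p}(M)$ for all $p\in[1,\infty)$.
\item[(c)] Let $k\ge3$. There is a complete $M^m$ with positive injectivity radius and with $\nabla^j\Riem$ bounded and uniformly continuous for $j\le k-3$, on which no distance-like function has bounded derivatives of orders $1,\dots,k$.
\end{itemize}
\end{theorem}

Part (a) proves the sharpness of the rates conjectured in \cite{HMRV}. Part (c) shows that (C4) cannot be omitted from Theorem \ref{t:main}, although Theorem \ref{t:dens} does not need it. We do not claim that every modulus of continuity which is not Dini admits such an example. For the optimality of the power $\lambda^{j-1}$, see Remark \ref{r:rate}.

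\subsection{Plan of the paper}
Section \ref{s:not} fixes the notation. Theorems \ref{t:lip} and \ref{t:main} are proved in Section \ref{s:dist}, and Theorem \ref{t:dens} in Section \ref{s:dens}, together with an application to the Omori--Yau maximum principle. Sections \ref{s:GH} and \ref{s:sharp} contain the examples of Theorems \ref{t:GH} and \ref{t:sharp}. A lemma on the divergence equation is proved in Appendix \ref{app}.

\section{Notation and conventions}\label{s:not}

We write $B_s(x)$ for open geodesic balls and $\B_s$ for the Euclidean ball of radius $s$ about the origin. The symbols $\nabla$ and $\Delta=\Div\nabla$ are Riemannian, while $\partial$, $D$ and $\Delta_0$ are Euclidean. An exhaustion function is a function that tends to $+\infty$ at infinity. The letters $c,C$ stand for positive constants which may vary from one occurrence to the next. In Section \ref{s:dist} they depend only on $m,k,\omega$ and on the Lebesgue exponents involved.

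In harmonic coordinates $\Delta=g^{ab}\partial_a\partial_b$ on functions, and
\begin{equation}\label{e:harm}
g^{ab}\partial_a\partial_bg_{ij}=-2\Ric_{ij}+Q_{ij}(g,\partial g),
\end{equation}
where $Q$ is quadratic in $\partial g$.

Smooth functions are dense in $W^{k,p}(M)$ by \cite{GGP}. If a compact group acts on $M$ by isometries, $\bar u$ denotes the average of $u$ over the group. Since $|\nabla^j\bar u|\le\overline{|\nabla^ju|}$, averaging does not increase Sobolev norms. It also preserves $C_c^\infty(M)$ and the class of exhaustion functions. It is therefore enough to construct our examples in the lowest dimension; one then takes the product with a flat torus and averages over the torus.

\section{Construction of distance-like functions}\label{s:dist}

\subsection{Comments on the assumptions}\label{ss:ass}
Conditions (C1)--(C4) are invariant under $(g,\Lambda)\mapsto(s^2g,\Lambda/s)$, and they persist when $\Lambda$ increases or $U$ shrinks.

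In the setting of Proposition \ref{p:IRV}, replace $\lambda(t)$ by $A\lambda(\max\{t,t_0\})$ with $t_0$ and $A$ large. The new function is positive and non-decreasing, and (C1) and (C3) hold on $B_t(o)$ with $\Lambda=\lambda(t)$. Condition (C2) follows from the injectivity radius bound or from Rauch's theorem. Integrating $\nabla^{k-2}\Ric$ along geodesics gives (C4) with $\omega(s)=s$. So Theorem \ref{t:main} implies Proposition \ref{p:IRV}.

\subsection{The endpoint of a result by Anderson--Cheeger}
We need only the following weak form of their theorem; for the local statement see \cite[Theorem 1.2]{He}.

\begin{proposition}[\cite{AC}]\label{p:AC}
Given $m$ and $\eps>0$, there is $r_0>0$ with the following property. If a complete $m$-manifold satisfies $\Ric\ge-g$ and $\inj\ge1/5$ on $B_{1/10}(x)$, then it has a harmonic chart centered at $x$ whose image contains $\overline\B_{2r_0}$ and in which $|g_{ab}-\delta_{ab}|\le\eps$.
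\end{proposition}

The new ingredient is the next lemma.

\begin{lemma}\label{l:pot}
Let $g$ be a smooth metric on $\B_1$ with $g_{ab}(0)=\delta_{ab}$, $\frac12\delta\le g\le2\delta$ and $|\partial g|\le4$. Assume that $P=\Ric+\kappa g$ is non-negative for a constant $\kappa\in[0,1]$, and that $\int_\gamma P(\dot\gamma,\dot\gamma)\le\tau$ for every unit speed geodesic $\gamma\subset\B_1$ of length at most $1$. Then
\[
\int_{\B_{1/16}}\frac{\tr P}{|y|^{m-1}}\,dy\le C\tau .
\]
\end{lemma}

\begin{proof}
Since $P\ge0$, all components of $P$ are bounded by $C\tr P$.

\emph{Step 1.} Let $s\le1/8$. Denote by $S\B_s$ the unit tangent bundle over $\B_s$ and by $\Phi_t$ the geodesic flow. For $0\le t\le s$ we have $\Phi_{-t}(S\B_s)\subset S\B_{3s}$ and $\Phi_t(S\B_{3s})\subset S\B_{5s}$. The invariance of the Liouville measure $\mu$ gives
\[
s\int_{S\B_s}P(v,v)\,d\mu\le\int_{S\B_{3s}}\int_0^sP(\Phi_tv,\Phi_tv)\,dt\,d\mu\le C\tau s^m .
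\]
Hence $\int_{\B_s}\tr P\le C\tau s^{m-1}$. Summing over dyadic annuli,
\begin{equation}\label{e:morrey}
\int_{\B_{1/8}}|y|^{2-m}\tr P\,dy\le C\tau .
\end{equation}

\emph{Step 2.} Let $d$ be the $g$-distance from $0$ and let $\nu=y/|y|$. Each $y\in\B_{1/8}$ is joined to $0$ by a minimizing geodesic inside $\B_{1/4}$. Its Euclidean acceleration is bounded, so $\nabla d=\nu+O(|y|)$ almost everywhere. By Bishop's inequality, the volume density in geodesic polar coordinates is at most $Cd^{m-1}$. Therefore $\int_{\B_{1/8}}d^{1-m}P(\nabla d,\nabla d)\dv\le C\tau$. Together with \eqref{e:morrey}, this yields
\begin{equation}\label{e:radial}
\int_{\B_{1/8}}|y|^{1-m}P(\nu,\nu)\,dy\le C\tau .
\end{equation}

\emph{Step 3.} The tensor $E=P-\frac12(\tr P)g$ is divergence free by the contracted Bianchi identity. Fix $\eta\in C_c^\infty(\B_{1/8})$ with $0\le\eta\le1$ and $\eta=1$ on $\B_{1/16}$, and let $X=\eta|y|^{1-m}y^a\partial_a$. The flux of $E(X,\cdot)$ through $\partial\B_s$ tends to $0$ with $s$, so $\int\langle E,\nabla X\rangle\dv=0$. The Christoffel symbols are bounded and $g=\delta+O(|y|)$, whence
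\[
\nabla_aX^b=\eta|y|^{1-m}\big(\delta_{ab}-(m-1)\nu_a\nu_b\big)+O(|y|^{2-m}).
\]
The matrix in parentheses has trace $1$. Consequently
\[
\langle E,\nabla X\rangle=\eta|y|^{1-m}\Big(\tfrac12\tr P-(m-1)P(\nu,\nu)\Big)+O\big(|y|^{2-m}\tr P\big).
\]
We integrate this identity and conclude by \eqref{e:morrey} and \eqref{e:radial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lip}]
\emph{Step 1: a harmonic chart.} Passing to the tangent space under a conjugate radius bound is a familiar device; compare \cite{PWY,Xu}. By (C2), $\tilde g=\exp_x^*g$ is a metric on $\{z\in T_xM:|z|<1\}$, and $|z|$ is the $\tilde g$-distance from $0$.

Let $|q|<1/10$. The exponential map $e_q$ of $\tilde g$ at $q$ is defined on the ball of radius $9/10$, where it is a local diffeomorphism by (C2). By the Gauss lemma, every path from $q$ of length less than $9/10$ lifts through $e_q$ to a path from the origin. For $|z|<3/10$, let $\sigma(z)$ be the endpoint of the lift of the broken radial path from $q$ to $0$ to $z$. Then $\sigma$ is continuous, $e_q\circ\sigma=\mathrm{id}$ and $\sigma(q)=0$. On the ball of radius $1/5$, the maps $\sigma\circ e_q$ and $\mathrm{id}$ are lifts of $e_q$ that agree at the origin. So they coincide, and $\inj_{\tilde g}(q)\ge1/5$.

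Make $\tilde g$ complete by changing it where $|z|>1/2$, and apply Proposition \ref{p:AC} with a small $\eps=\eps(m)<1/100$ to be chosen. We may assume that $r_0\le\eps$. We write $g$ for the metric in the resulting chart.

\emph{Step 2: curvature along geodesics.} Put $P=\Ric+g\ge0$. A unit speed geodesic with $\gamma(0)\in B_{1/2}(x)$ has no conjugate points on $[-1/3,1/3]$. Its index form is thus non-negative, and $\int\phi^2\Ric(\dot\gamma,\dot\gamma)\le(m-1)\int\dot\phi^2$ for $\phi=1-3|t|$. It follows that
\begin{equation}\label{e:index}
\int_{-1/6}^{1/6}P(\dot\gamma,\dot\gamma)\,dt\le24m .
\end{equation}

\emph{Step 3: rescaling.} It suffices to prove that $(2r_0-|y|)|\partial g|(y)\le4$ on $\overline\B_{2r_0}$. Suppose that the maximum exceeds $4$ and is attained at $y_0$. Let $\ell=1/|\partial g|(y_0)$. Then $\ell<\eps$, and $|\partial g|\le2/\ell$ where $|y-y_0|\le2\ell$. After an affine change of coordinates, $h=\ell^{-2}g$ is a metric in harmonic coordinates on $\B_1$ with
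\[
h(0)=\delta,\qquad|h-\delta|\le C\eps,\qquad|\partial h|\le4,\qquad|\partial h|(0)\ge\tfrac12 .
\]
We have $P=\Ric_h+\ell^2h$. By \eqref{e:index}, Lemma \ref{l:pot} applies to $h$ with $\tau=24m\ell$, so that
\begin{equation}\label{e:small}
\int_{\B_{1/16}}|\Ric_h|\,|y|^{1-m}dy\le C\eps .
\end{equation}

By \eqref{e:harm}, the function $u=h_{ij}-\delta_{ij}$ satisfies $\Delta_0u=f+\partial_aF^a$, where $F^a=(\delta^{ab}-h^{ab})\partial_bu$. Here $|F|\le C|y|$ and $|f|\le C(1+|\Ric_h|)$. Let $\Gamma$ be the Newtonian kernel and let $\eta_s$ be a standard cut-off for $\B_{s/2}$ in $\B_s$. Testing the equation with $\eta_s\,\partial\Gamma$ we get, for $s\le1/16$,
\[
|\partial u(0)|\le\frac Cs\sup|u|+C\int_{\B_s}\Big(\frac{|f|}{|y|^{m-1}}+\frac{|F|}{|y|^m}\Big)dy\le C\Big(\frac\eps s+\eps+s\Big),
\]
by \eqref{e:small}. With $s=\sqrt\eps$ this gives $\frac12\le C(m)\sqrt\eps$, which is false for small $\eps$.
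\end{proof}

\subsection{Estimates of higher order}

\begin{proposition}\label{p:reg}
Let $B_1(x)$ satisfy (C1)--(C3) with $\Lambda=1$. Let $\Delta v=\kappa v$ and $|v|\le1$ on $B_1(x)$, with a constant $\kappa\in[0,1]$. Then, in the chart of Theorem \ref{t:lip}, the lift of $v$ satisfies
\[
\sup_{\B_{r_0/2}}|\nabla^jv|\le C\quad(j\le k-1),\qquad\|\nabla^kv\|_{L^q(\B_{r_0/2})}\le C_q\quad(q<\infty).
\]
If (C4) also holds, then $|\nabla^kv|(x)\le C$.
\end{proposition}

\begin{proof}
We shrink the ball finitely many times, keeping its radius above $r_0/2$. Suppose that $0\le j\le k-3$ and that $g$ is bounded in $W^{j+1,q}$ for all $q<\infty$. For $j=0$ this holds by Theorem \ref{t:lip}. By (C3), the right-hand side of \eqref{e:harm} is then bounded in $W^{j,q}$ for all $q$. Interior $L^q$ estimates \cite[Theorems 9.11 and 9.19]{GT} bound $g$ in $W^{j+2,q}$. By induction $g$ is bounded in $W^{k-1,q}$ for all $q$, and hence in $C^{k-2,1/2}$. Schauder estimates now bound $v$ in $C^{k,1/2}$. Thus $|\nabla^jv|\le C$ for $j\le k-1$, and
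\[
|\nabla^kv|\le C(1+|\partial^{k-1}g|).
\]

It remains to bound $\partial^{k-1}g(0)$. For $k=2$ this is Theorem \ref{t:lip}. Let $k\ge3$, assume (C4), and let $u$ be a derivative of order $k-3$ of some $g_{ij}$. Differentiating \eqref{e:harm} gives $g^{ab}\partial_a\partial_bu=-2T+S$. Here $T$ is a component of $\nabla^{k-3}\Ric$, and $S$ is a polynomial in $g^{-1}$ and the derivatives of $g$ of order at most $k-2$. So $S$ is bounded in $C^{1/2}$. Since the Christoffel symbols are bounded, (C3) and (C4) give $|T(y)-T(0)|\le C(\omega(2|y|)+|y|)$. Hence $F=g^{ab}(0)\partial_a\partial_bu$ satisfies $|F(0)|\le C$ and
\[
|F(y)-F(0)|\le C\big(\omega(2|y|)+|y|^{1/2}+|y|\,|\partial^2u(y)|\big).
\]
The formula for the second derivatives of a Newtonian potential \cite[Lemma 4.2]{GT} yields
\[
|\partial^2u(0)|\le C\Big(\sup|u|+|F(0)|+\int_{\B_{r_0/2}}\frac{|F(y)-F(0)|}{|y|^m}\,dy\Big).
\]
The right-hand side is bounded, by the Dini condition and the bound on $\partial^2u$ in $L^q$ with $q>m$.
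\end{proof}

\subsection{Cut-off functions across one annulus}

\begin{lemma}\label{l:step}
Let $t\ge0$ and $\ell>0$, and let $B_{t+\ell}(o)$ satisfy (C1)--(C3) with $\Lambda=1/\ell$. There is $\chi\in C_c^\infty(B_{t+\ell}(o))$, with $0\le\chi\le1$ and $\chi=1$ near $\{r\le t\}$, such that:
\begin{itemize}
\item[(i)] $|\nabla^j\chi|\le C\ell^{-j}$ for $j\le k-1$, and also for $j=k$ if (C4) holds;
\item[(ii)] for all $p\in[1,\infty)$ and $f\in C^\infty(M)$,
\[
\int_M|f|^p|\nabla^k\chi|^p\le C\ell^{-kp}\int_{\{t<r<t+\ell\}}\big(|f|^p+\ell^p|\nabla f|^p\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We define $\chi$ by the barrier method of J.~Cheeger and T.~H.~Colding \cite{CC}. Rescale so that $\ell=10$ and put $d=r-t$. By Laplacian comparison there is $N=N(m)$ such that, in the weak sense, $\Delta d\le N$ on $\{1<d<10\}$, and $\Delta d_x^2\le N$ on $B_1(x)$ whenever $d(x)\le9$. Here $d_x$ is the distance from $x$. With $\mu=N+1$, the function
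\[
w=\frac{e^{-\mu(d-1)}-e^{-\mu}}{1-e^{-\mu}}
\]
satisfies $\Delta w\ge w$ on $\{1<d<10\}$. Let $a=N/(N+1)$ and $b=(1+a)/2$. Fix $\delta=\delta(m)\in(0,1/4)$ such that $w\ge b$ where $d\le1+3\delta$.

Choose smooth open sets with $\{d\le1\}\subset\Omega_1\Subset\{d<1+\delta\}$ and $\{d\le5\}\subset\Omega_2\Subset\{d<6\}$. On $\Omega=\Omega_2\setminus\overline\Omega_1$, solve $\Delta v=v$ with $v=1$ on $\partial\Omega_1$ and $v=0$ on $\partial\Omega_2$. By the maximum principle, $0\le v\le1$ and $v\ge w$. If $3\le d(x)\le4$, comparison on $B_1(x)$ with the supersolution $(N+d_x^2)/(N+1)$ gives $v(x)\le a$.

Fix a smooth $\beta:\R\to[0,1]$ equal to $0$ on $(-\infty,a]$ and to $1$ on $[b,\infty)$. Set
\[
\chi=1\ \text{ on }\{d\le1+3\delta\},\qquad\chi=\beta(v)\ \text{ on }\{1+\delta<d<4\},\qquad\chi=0\ \text{ on }\{d\ge3\}.
\]
These definitions agree on the overlaps.

Let $Z=\{1+2\delta<d<3+\delta\}$ and multiply the metric by $\delta^{-2}$. Now $Z$ contains the open unit neighborhood of $\supp\nabla\chi$. For $x\in Z$ we have $B_1(x)\subset\Omega$, and on this ball $\chi=\beta(v)$ and $\Delta v=\delta^2v$. Proposition \ref{p:reg} gives (i).

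For (ii) we must pass from the tangent spaces to $M$, without any bound on the multiplicity of $\exp_x$. Let $n_s(x,y)$ be the number of $z\in T_xM$ with $|z|<s$ and $\exp_xz=y$, and put
\[
\cA_s\Psi(x)=\int_Mn_s(x,y)\Psi(y)\dv(y).
\]
For $x\in\Omega$ and $s\le1$, this is the integral of $\Psi\circ\exp_x$ over $\{|z|<s\}$ in the metric $\exp_x^*g$. The coordinate ball $\B_{r_0/2}$ contains $\{|z|<r_0/4\}$ and is contained in $\{|z|<r_0\}$. On it we use H\"older's inequality, the embedding $W^{1,p}\subset L^{pm/(m-1)}$, and the bound on $\nabla^k\chi$ in $L^{pm}$ from Proposition \ref{p:reg}. This gives
\[
\cA_{r_0/4}\big(|f|^p|\nabla^k\chi|^p\big)\le C\,\cA_{r_0}\big(\mathbf 1_\Omega(|f|^p+|\nabla f|^p)\big)\quad\text{on }Z.
\]
Reversing geodesics shows that $n_s$ is symmetric. Integration over $Z$ therefore gives
\[
\int_M|f|^p|\nabla^k\chi|^p\,\cA_{r_0/4}1\le C\int_\Omega(|f|^p+|\nabla f|^p)\,\cA_{r_0}1 .
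\]
On $\Omega$ we have $\cA_{r_0/4}1\ge c$ by Theorem \ref{t:lip}, and $\cA_{r_0}1\le C$ by Bishop's inequality. Scaling back proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:stair}
Let $\Lambda_n=2^n\lambda(0)$. The sets $J_n=\{t\ge0:\Lambda_{n-1}\le\lambda(t)<\Lambda_n\}$, $n\ge1$, are intervals, possibly empty or unbounded, and they partition $[0,\infty)$. Starting from the left end of each $J_n$, place in it as many consecutive open intervals of length $1/\Lambda_n$ as will fit. We obtain a locally finite sequence of disjoint intervals $(t_i,t_i+\ell_i)$, listed in increasing order. They cover $[0,\infty)$ except for a set of measure at most $\sum_{n\ge1}1/\Lambda_n=1/\lambda(0)$. Moreover $\ell_i\le1/\lambda(0)$ and
\begin{equation}\label{e:li}
\lambda(t)\le1/\ell_i\le2\lambda(t)\qquad\text{for }t_i<t<t_i+\ell_i .
\end{equation}
Every compact subset of $B_{t_i+\ell_i}(o)$ lies in $B_t(o)$ for some such $t$. So $B_{t_i+\ell_i}(o)$ satisfies our conditions with $\Lambda=1/\ell_i$. Let $\chi_i$ be the function given by Lemma \ref{l:step}, and define
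\[
H=\frac2{\lambda(0)}+\sum_i\ell_i(1-\chi_i).
\]
The sum is locally finite. It differs by at most $1/\lambda(0)$ from the measure of the covered part of $[0,r]$, and hence by at most $2/\lambda(0)$ from $r$. This proves (i). The gradients $\nabla\chi_i$ are supported in the disjoint annuli $\{t_i<r<t_i+\ell_i\}$. On the $i$-th annulus $|\nabla^jH|\le C\ell_i^{1-j}$, and \eqref{e:li} gives (ii).\qed

\section{Cut-off sequences and the density problem}\label{s:dens}

\begin{proof}[Proof of Theorem \ref{t:dens}]
Define $t_i$, $\ell_i$ and $\chi_i$ as in Subsection \ref{ss:stair}; this does not require (C4). The function $\lambda^{1-k}$ is bounded and the uncovered set has finite measure, so \eqref{e:li} gives $\sum_i\ell_i^k=\infty$. For each $n$ choose $n'$ with $S_n=\sum_{i=n}^{n'}\ell_i^k\ge n$, and put
\[
\psi_n=\frac1{S_n}\sum_{i=n}^{n'}\ell_i^k\chi_i\in C_c^\infty(M).
\]
Then $0\le\psi_n\le1$ and $\psi_n=1$ on $B_{t_n}(o)$. Let $f\in C^\infty(M)\cap W^{k,p}(M)$. The annuli are disjoint and the $\ell_i$ are bounded, so Lemma \ref{l:step} yields
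\[
|\nabla^j\psi_n|\le\frac Cn\quad(1\le j\le k-1),\qquad\|f\nabla^k\psi_n\|_{L^p}\le\frac Cn\|f\|_{W^{1,p}}.
\]
By the Leibniz rule and dominated convergence, $\psi_nf\to f$ in $W^{k,p}(M)$.
\end{proof}

The same functions remove the upper Ricci bound from the version of the Omori--Yau principle given in \cite{IRV2}.

\begin{corollary}
Under the assumptions of Theorem \ref{t:dens} with $k=2$, every $u\in C^2(M)$ that is bounded above admits a sequence of points along which $u\to\sup u$, $|\nabla u|\to0$ and $\nabla^2u\le o(1)g$.
\end{corollary}

\begin{proof}
The function $G=\sum_i\ell_i^2(1-\chi_i)\ge0$ is an exhaustion with bounded gradient and Hessian. Take maximum points of $u-G/n$.
\end{proof}

\section{The case of Ricci bounds alone}\label{s:GH}

We use the Gibbons--Hawking ansatz \cite{GH,AKL} in the following form. Let $U>0$ be harmonic on an open subset of $\R^3$. Let $\theta$ be a connection on a principal $\R/2\pi\Z$-bundle over this set, with $d\theta=\pm*dU$. Then $U|dx|^2+U^{-1}\theta^2$ is Ricci-flat. If $U-\frac1{2|x-q|}$ extends smoothly across a puncture $q$, then the metric and the circle action extend smoothly when one fixed point is added over $q$.

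We shall place a fine lattice of such points along a tree that runs to infinity and has finite volume. Many small Ricci-flat bubbles were used for a different purpose by Anderson \cite{An}. The idea that many singular points force a function with controlled Hessian to be almost constant comes from \cite{DN,HMRV}, where the singularities are conical and the curvature has no upper bound.

\subsection{The potential}
On $\R^3$ let $\varrho=(x_1^2+x_2^2)^{1/2}$ and $\cX=\{\varrho>0\}$. Let $R$ be the rotation by $\pi/2$ about the $x_3$-axis. The function
\[
V_0=(x_1^2-x_2^2)/\varrho^4
\]
is harmonic on $\cX$, and $V_0\circ R=-V_0$.

Fix a large integer $n_0$. For $n\ge n_0$ put
\[
b=b_n=2^{-n},\qquad M_n=2^{n-\lfloor2\log_2n\rfloor},\qquad N_n=\big\lceil(2^n/n^2)^{1/3}\big\rceil .
\]
Both $bM_n$ and $bN_n^3$ lie between $n^{-2}$ and $8n^{-2}$, and $M_{n+1}\in\{M_n,2M_n\}$. Let $\cT_{n_0}$ be a family of $M_{n_0}$ dyadic intervals of length $2^{-n_0}$. Inductively, let $\cT_{n+1}$ consist of the left halves of the intervals of $\cT_n$ if $M_{n+1}=M_n$, and of all their halves otherwise.

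For $I\in\cT_n$, let $z_I$ be the midpoint of $\{(0,0)\}\times I$, and let
\[
Q_I=[4b,8b]\times[0,b]\times I .
\]
The boxes $R^lQ_I$, $0\le l\le3$, have disjoint interiors, and $(-1)^l\varrho^2V_0\ge15/17$ on them. Let $\cQ$ be their union. Divide each $R^lQ_I$ into $4N_n^3$ cubes of side $b/N_n$, called \emph{cells}. Let $P_I$ be the set of centers of the cells of $Q_I$, and define
\[
G_I(x)=\sum_{q\in P_I}\sum_{l=0}^3\frac{(-1)^l}{2|x-R^lq|},\qquad V=V_0+\sum_{n\ge n_0}\sum_{I\in\cT_n}G_I .
\]
On the cell with center $R^lq$ put $S(x)=(-1)^l/(2|x-R^lq|)$, and put $S=0$ outside $\cQ$.

\begin{lemma}\label{l:V}
If $n_0$ is large, $V$ is harmonic on $\cX$ away from the centers of the cells. On each cell, and also outside $\cQ$, we have $V=V_0+S+E$ with $|E|+\varrho|DE|\le\frac1{10}\varrho^{-2}$.
\end{lemma}

\begin{proof}
Let $G_I^*$ be $G_I$ with the term $S$ removed, if it occurs there. We claim that for $I\in\cT_n$ and $j=0,1$,
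\begin{equation}\label{e:GI}
|D^jG_I^*(x)|\le Cn^{-2}\,b\,(b+|x-z_I|)^{-3-j}.
\end{equation}
Suppose first that $|x-z_I|\ge20b$. We have $|R^lq-z_I|\le10b$, $\sum_l(-1)^l=0$ and $\sum_l(-1)^lR^lq=0$. Taylor's formula about $z_I$ then gives the bound $CN_n^3b^2|x-z_I|^{-3-j}$, which proves \eqref{e:GI} in this case.

Suppose next that $|x-z_I|\le20b$. If $x$ is not interior to the cell with center $q'$, then $|x-q'|^{-1-j}$ is at most $C$ times the mean of $|x-\cdot|^{-1-j}$ over that cell. Hence
\[
|D^jG_I^*(x)|\le C(N_n/b)^3\int_{\B_{30b}}|y|^{-1-j}dy\le Cn^{-2}b^{-2-j},
\]
and the claim follows.

The sum of \eqref{e:GI} over $I\in\cT_n$ is at most $Cn^{-2}\int_\R(\varrho+|s|)^{-3-j}ds=Cn^{-2}\varrho^{-2-j}$. The constants do not depend on $n_0$, so summing over $n\ge n_0$ proves the lemma.
\end{proof}

\subsection{The manifold}
Let $\cX'$ be $\cX$ minus the centers of the cells, which form a closed discrete subset of $\cX$. The group $H_2(\cX';\Z)$ is generated by small spheres around the centers, and on these $*dV$ has periods $\pm2\pi$. So there is a circle bundle over $\cX'$ with a connection $\theta$ such that $d\theta=*dV$. Fix a smooth function $\Phi\ge1/4$ on $\R$ with $\Phi(s)=|s|$ for $|s|\ge1/2$, and define
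\[
U=\varrho^{-2}\Phi(\varrho^2V),\qquad g=U|dx|^2+U^{-1}\theta^2 .
\]
Where $|\varrho^2V|>1/2$ we have $U=\pm V$, so $g$ is a Gibbons--Hawking metric there. By Lemma \ref{l:V}, this region contains $\cQ\cap\cX'$. Adding a point over each center, we obtain a smooth Riemannian manifold $M^4$ with an isometric circle action. The projection $\pi:M\to\cX$ is proper, and it is $1$-Lipschitz for the complete metric $\frac14\varrho^{-2}|dx|^2$ on $\cX$. Hence $M$ is complete.

\begin{lemma}\label{l:M}
All the tensors $\nabla^j\Ric$ are bounded on $M$. There is a smooth invariant function $f$ which equals $1$ on $\pi^{-1}(\cQ)$ and belongs to every $W^{k,p}(M)$.
\end{lemma}

\begin{proof}
For $c\in(0,1)$ let $\cX_c=\{x\in\cX:\mathrm{dist}(x,\cQ)\ge c\varrho(x)\}$. Given $x_0\in\cX_c$, put $\varrho_0=\varrho(x_0)$ and $y=(x-x_0)/\varrho_0$. Then
\[
g=(\varrho_0^2U)|dy|^2+(\varrho_0^2U)^{-1}(\varrho_0\theta)^2,\qquad d(\varrho_0\theta)=*_y\,d(\varrho_0^2V).
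\]
On $\{|y|<c/2\}$ the function $\varrho_0^2V$ is harmonic and uniformly bounded. So all its derivatives are uniformly bounded on $\{|y|<c/4\}$. By the Poincar\'e lemma we can write $\varrho_0\theta=d\tau+A$ locally, with $A$ uniformly bounded in every $C^j$. In the coordinates $(y,\tau)$, the metric, its inverse and each of their derivatives are thus bounded independently of $x_0$. In particular each $\nabla^j\Riem$ is bounded over $\cX_c$.

The Ricci tensor is supported over $\{|\varrho^2V|\le1/2\}$, which is contained in $\{|\varrho^2V_0|\le3/5\}$. Since $|\varrho^2V_0|\ge15/17$ on $\cQ$, this set lies in some $\cX_c$. The first assertion follows.

Let $\psi\in C_c^\infty(\cX)$ be non-negative and equal to $1$ near $\bigcup_lR^l([4,8]\times[0,1]\times[-\frac12,\frac12])$. Put $\psi_I(x)=\psi((x-z_I)/b)$; the supports of these functions have bounded overlap. Let $\beta$ be smooth with $\beta(0)=0$ and $\beta=1$ on $[1,\infty)$, and set $f=\beta(\sum_I\psi_I)$. Then $|D^jf|\le C_j\varrho^{-j}$, and $f=1$ outside $\cX_c$ for some small $c$. Hence $f$ lifts to a smooth function on $M$ with bounded covariant derivatives of every order.

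Finally, $d\mathrm{vol}=U\,dx\wedge\theta$ and $U\le C\varrho^{-2}+|S|$. The mean of $|S|$ over a cell is at most $CN_n/b\le Cb^{-2}$. So the volume over $\supp\psi_I$ is at most $Cb$, and $\supp f$ has volume at most $C\sum_nb_nM_n<\infty$.
\end{proof}

\subsection{Invariant functions are almost constant on the boxes}
Fix $I\in\cT_n$. We use the coordinates $y=x/b$, in which $Q_I$ becomes a box $Q$ of fixed size and the cells have side $\rho=1/N_n$. Note that $8b\le\rho$ and $\rho^3\le n^2b$. Let $s(y)$ be the distance from $y$ to the center of its cell. For a smooth invariant function $u$ on $M$, we regard $u$ and $u_j=|\nabla^ju|$ as functions of $y$.

\begin{lemma}\label{l:box}
If $n_0$ is large, then for $k\in\{2,3,4\}$ and with $C$ independent of $n$, $I$ and $u$,
\begin{equation}\label{e:box}
\int_Q|Du|\,dy\le C\rho\sum_{j=2}^k\int_Qu_j\,dy+C\rho^3\int_{Q\cap\{s\ge b\}}s^{k-4}u_k\,dy .
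\end{equation}
\end{lemma}

\begin{proof}
With $W=b^2V$ we have $g=W|dy|^2+W^{-1}(b\theta)^2$ and $d(b\theta)=*dW$. By Lemma \ref{l:V}, on each cell
\begin{equation}\label{e:W}
W=\frac b{2s}+W_0,\qquad c\le W_0\le C,\qquad|DW_0|\le C .
\end{equation}
Moreover $|Du|=W^{1/2}u_1$, and $|Du_j|\le W^{1/2}u_{j+1}$ by Kato's inequality.

Let $\xi$ be the generator of the circle action, normalized by $b\theta(\xi)=1$. Then $|\xi|=W^{-1/2}$ and $\xi^\flat=W^{-1}b\theta$. At a given point, rotate the coordinates so that $dW=|DW|dy^1$. In the orthonormal coframe $e^0=W^{-1/2}b\theta$, $e^i=W^{1/2}dy^i$ we find
\[
d\xi^\flat=W^{-2}|DW|\,(e^0\wedge e^1+e^2\wedge e^3).
\]
As $\xi$ is a Killing field, $|\nabla_Y\xi|=\frac12W^{-2}|DW||Y|$ for every vector $Y$. Since $u$ is invariant, $\nabla_\xi\nabla u=\nabla_{\nabla u}\xi$. Therefore
\[
u_2\ge\tfrac12W^{-3/2}|DW|\,u_1 .
\]
Where $s\le2b$, \eqref{e:W} gives $W\le Cb/s$ and $|DW|\ge b/(4s^2)$. It follows that
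\begin{equation}\label{e:core}
u_1+|Du|\le Cb\,u_2\qquad\text{on }\{s\le2b\}.
\end{equation}
This bounds the contribution of $\{s\le b\}$ to the left-hand side of \eqref{e:box}.

Where $s\ge b$ we have $c\le W\le C$. Consider a ray from the center of a cell to its boundary; its length $L$ lies in $[\rho/2,\rho]$. By \eqref{e:core},
\[
\sup_{[b,L]}u_1\le\frac1b\int_b^{2b}u_1\,ds+C\int_b^Lu_2\,ds\le C\int_b^Lu_2\,ds .
\]
For $a\in\{0,1\}$, integrate by parts and use $u_j(L)\le\frac2L\int_{L/2}^Lu_j+C\int_{L/2}^Lu_{j+1}$ to get
\[
\int_b^Ls^au_j\,ds\le C\rho^{a-2}\int_b^Ls^2u_j\,ds+C\int_b^Ls^{a+1}u_{j+1}\,ds .
\]
Applying this $k-2$ times, we obtain
\[
\int_b^L|Du|\,s^2ds\le C\rho^3\sup_{[b,L]}u_1\le C\rho\sum_{j=2}^{k-1}\int_b^Lu_j\,s^2ds+C\rho^3\int_b^Ls^{k-4}u_k\,s^2ds .
\]
It remains to integrate over all directions and to sum over the cells.
\end{proof}

\subsection{Proof of Theorem \ref{t:GH}}
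Let $u$ be smooth and invariant. Let $a_n(u)$ be the average over $I\in\cT_n$ of the Euclidean mean of $u$ on $Q_I$. Let $e_n(u)$ be the average over $I\in\cT_n$ of the left-hand side of \eqref{e:box}. If $I'$ is a half of $I$, then a face of $Q_{I'}$ lies in a face of $Q_I$, and up to similarity $Q_I\cup Q_{I'}$ has one of two shapes. Also, all intervals of $\cT_n$ have the same number of halves in $\cT_{n+1}$. The Poincar\'e inequality on these unions therefore gives
\begin{equation}\label{e:chain}
|a_{n+1}(u)-a_n(u)|\le C\big(e_n(u)+e_{n+1}(u)\big).
\end{equation}

(a) The sets $\pi^{-1}(Q_I)$ have uniformly bounded diameter. Indeed, by \eqref{e:W} one can move at bounded cost along rays, faces of cells and fibers. Hence $r\le C_1n$ over the boxes of generation $n$, for a constant $C_1$. Let $H$ be an exhaustion function with $|\nabla^2H|\le Ce^{cr}$. Then \eqref{e:box} with $k=2$ gives
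\[
e_n(\bar H)\le C\rho\,e^{cC_1n}\le Cn\,2^{-n/3}e^{cC_1n}.
\]
For small $c$ this is summable, so $a_n(\bar H)$ is bounded by \eqref{e:chain}. But the boxes leave every compact set, so $a_n(\bar H)\to\infty$, a contradiction.

(b) We show that the function $f$ of Lemma \ref{l:M} is not in $W_0^{k,p}(M)$. The case $k>4$ follows from the case $k=4$, so let $k\le4$. Let $p'$ be the conjugate exponent. There are $4\rho^{-3}$ cells in $Q$ and $\log(\rho/b)\le n$, so
\[
\rho^3\big\|s^{k-4}\big\|_{L^{p'}(Q\cap\{s\ge b\})}\le Cn\,\rho^{3/p}\big(b^{k-1-3/p}+\rho^{k-1-3/p}\big)\le Cn^3\big(b^{k-1-2/p}+\rho\big).
\]
Since $(k-1)p>2$, this is at most $C2^{-\sigma n}$ for some $\sigma>0$. Over $Q$ we have $d\mathrm{vol}=bW\,dy\wedge\theta$ with $W\ge c$. From \eqref{e:box} and the inequalities of H\"older and Jensen we deduce
\[
e_n(u)\le C2^{-\sigma n}(bM_n)^{-1/p}\|u\|_{W^{k,p}(M)}\le Cn^22^{-\sigma n}\|u\|_{W^{k,p}(M)} .
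\]
Moreover $|a_{n_0}(u)|\le C\|u\|_{L^p}$. So \eqref{e:chain} yields $\sup_n|a_n(u)|\le C\|u\|_{W^{k,p}}$. If $\varphi\in C_c^\infty(M)$, then $a_n(f-\bar\varphi)=1$ for large $n$. Hence
\[
1\le C\|f-\bar\varphi\|_{W^{k,p}}\le C\|f-\varphi\|_{W^{k,p}} .
\]

(c) On a complete manifold, the $L^p$ Calder\'on--Zygmund inequality with $1<p<\infty$ implies $W_0^{2,p}=W^{2,p}$; see \cite[Proposition 4.7]{Pi}. So (c) follows from (b).\qed

\section{Sharpness of the growth rate and of the order}\label{s:sharp}

For parts (a) and (b) of Theorem \ref{t:sharp} we use metrics $g=dt^2+a(t)^2d\vartheta^2$ on $\R^2$, with $a(t)=t$ near $0$, so that $r=t$. Put $\kappa=a'/a$. The Gaussian curvature is $K=-\kappa'-\kappa^2$. In the frame $\partial_t,\,a^{-1}\partial_\vartheta$, the components of $\nabla^jK$ are polynomials of weight $j+2$ in $\kappa$ and its derivatives, where $\kappa^{(i)}$ has weight $i+1$. This frame is parallel along the rays, and in it the Hessian of a radial function $u$ is $\mathrm{diag}(u'',\kappa u')$. Hence
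\begin{equation}\label{e:rad}
|u^{(j)}|\le|\nabla^ju|,\qquad|(\kappa u')^{(k-2)}|\le|\nabla^ku| .
\end{equation}
In both examples the area will be finite, and we shall find $T_0$ and $C$ such that
\begin{equation}\label{e:osc}
\int_{T_0}^\infty|u'|\,dt\le C\|u\|_{W^{k,1}(M)}\qquad\text{for all smooth radial }u .
\end{equation}
This is enough. Indeed, applying \eqref{e:osc} to $u=1-\bar\varphi$ with $\varphi\in C_c^\infty(M)$ gives $1\le C\|1-\varphi\|_{W^{k,1}}\le C\|1-\varphi\|_{W^{k,p}}$. So the constant $1$ belongs to $W^{k,p}(M)\setminus W_0^{k,p}(M)$.

\subsection{Proof of Theorem \ref{t:sharp}(a)}
Let $\zeta\in C_c^\infty((0,1))$ be non-negative with integral $1$. For $t\ge1$ let $\rho(t)=\int\zeta(\tau)\lambda(t-\tau)^{-1}d\tau$. Then $1/\lambda(t)\le\rho(t)\le1/\lambda(t-1)$. Since $\lambda\to\infty$, the function $\rho$ and all its derivatives tend to $0$. For $t\ge2$ define
\[
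s(t)=\int_1^t\frac{d\tau}{\rho(\tau)},\qquad a=\rho^{k-1}e^{\sin s},\qquad\text{so that}\quad\kappa=\frac{(k-1)\rho'+\cos s}{\rho}.
\]
The area is finite. Also $|\kappa^{(i)}|\le C_i\rho^{-1-i}$, and so $|\nabla^jK|\le C_j\lambda(r)^{2+j}$.

We claim that for all large $T$ and all smooth $v$ on $J=[T,T+\rho(T)]$,
\begin{equation}\label{e:J}
\int_J|v|\le C\rho(T)^{k-1}\int_J\big(|v^{(k-1)}|+|(\kappa v)^{(k-2)}|\big).
\end{equation}
If not, rescale a sequence of offending intervals, with $T\to\infty$, to $[0,1]$. We get functions $v_i$ with $\|v_i\|_{L^1}=1$ such that $v_i^{(k-1)}\to0$ and $(\kappa_iv_i)^{(k-2)}\to0$ in $L^1$, where $\kappa_i$ is the rescaled $\rho(T)\kappa$. Along a subsequence, $\kappa_i\to\cos(\cdot+\tau_0)$ uniformly and $v_i$ converges in $L^1$ to a non-zero polynomial $v$. Then $v\cos(\cdot+\tau_0)$ is a polynomial, which is absurd.

Now tile a half-line $[T_0,\infty)$ by such intervals. On each of them $a$ is comparable to $\rho(T)^{k-1}$. So \eqref{e:rad} and \eqref{e:J} give \eqref{e:osc}.\qed

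\begin{remark}\label{r:rate}
The construction makes sense for every unbounded non-decreasing $\lambda$, and \eqref{e:J} holds with any $j\ge2$ in place of $k$. Hence on this surface $|\nabla^jH|=o(\lambda(r-1)^{j-1})$ implies $\bar H=o(r)$. The power of $\lambda$ in Theorem \ref{t:main}(ii) is therefore optimal.
\end{remark}

\subsection{Proof of Theorem \ref{t:sharp}(b)}
Let $\kappa=-1+e^{-(k-3)t}\cos(e^t)$ for $t\ge1$. Then $a$ is comparable to $e^{-t}$ there. The derivatives $\kappa^{(i)}$ are bounded for $i\le k-3$, so $\nabla^jK$ is bounded for $j\le k-4$. Furthermore $\kappa^{(k-2)}=e^th(t)+O(1)$, where $h(t)=\cos^{(k-2)}(e^t)$. By \eqref{e:rad} and the Leibniz rule,
\[
|h\,u'|\le Ce^{-t}\sum_{j=1}^k|\nabla^ju| .
\]
The interval $J=[\log(2\pi i),\log(2\pi(i+1))]$ has length comparable to $e^{-t}$ for $t\in J$, and $|h|\ge1/2$ on a fixed fraction of it. Thus $\int_J|u'|\le C\int_J(|h\,u'|+e^{-t}|u''|)$. Summing over $i\ge1$ gives \eqref{e:osc}.\qed

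\subsection{Proof of Theorem \ref{t:sharp}(c)}
Let $n=k-3$ and let $F\in C^n(\R^2/\Z^2)$ be the function of Lemma \ref{l:div}. The periodic solution of $\Delta_0\phi_0=F$ belongs to $C^{n+1}$. Take a smooth partition of unity $\{\chi(\cdot-z)\}_{z\in\Z^2}$ with $\chi$ compactly supported. Put $\phi=\sum_z\chi(\cdot-z)\phi^z$, where $\phi^z$ is the mollification of $\phi_0$ at scale $(1+|z|)^{-1}$. Then $\phi$ is smooth. On unit discs going to infinity, $\phi-\phi_0\to0$ in $C^{n+1}$ and $\Delta_0\phi-F\to0$ in $C^n$.

The metric $g=e^{2\phi}|dx|^2$ on $\R^2$ is bi-Lipschitz to the flat one and has curvature $K=-e^{-2\phi}\Delta_0\phi$. So $\nabla^jK$ is bounded and uniformly continuous for $j\le n$. The injectivity radius is positive by \cite{CGT}, since the curvature is bounded and the areas of unit balls are bounded below.

Suppose that $H$ is distance-like with bounded derivatives of orders $1,\dots,k$. There are points $x_i\to\infty$ with $|\nabla H|(x_i)\ge2c>0$. Hence $|\nabla H|\ge c$ on discs $D_i$ of a fixed radius centered at $x_i$. On $D_i$, let $\alpha$ be the connection form of the oriented orthonormal frame with first vector $\nabla H/|\nabla H|$. Its covariant derivatives are uniformly bounded up to order $k-2=n+1$. The Christoffel symbols are bounded in $C^n$, so $\alpha$ is uniformly bounded in $C^{n+1}(D_i)$. By the structure equation, $d\alpha=\pm\Delta_0\phi\,dx^1\wedge dx^2$. Thus $\Delta_0\phi$ is the Euclidean divergence of a vector field which is uniformly bounded in $C^{n+1}(D_i)$. Translating by vectors of $\Z^2$ and passing to the limit, we write $F$ as the divergence of a $W^{n+1,\infty}$ field on a disc. This contradicts Lemma \ref{l:div}.\qed

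\appendix
\section{The divergence equation at the endpoint}\label{app}

For $n=0$ the following fact goes back to D.~Preiss \cite{Pr} and C.~T.~McMullen \cite{Mc}. We prove it for all $n$ by iterated oscillations, in the spirit of \cite{Or,CFM}. All operators here are Euclidean.

\begin{lemma}\label{l:div}
For every $n\ge0$ there is $F\in C^n(\R^2/\Z^2)$ with mean zero which on no disc equals $\Div X$ with $X\in W^{n+1,\infty}$.
\end{lemma}

\begin{proof}
The mean plays no role, since constants are locally divergences of linear fields. Suppose that the lemma fails. Given a disc $O$ and $A>0$, the functions $F$ that admit a solution on $O$ with $\|X\|_{W^{n+1,\infty}(O)}\le A$ form a closed, convex, symmetric subset of $C^n$. By Baire's theorem, there are a small disc $O$ and a constant $A$ such that every $F$ admits a solution with
\begin{equation}\label{e:baire}
\|X\|_{W^{n+1,\infty}(O)}\le A\|F\|_{C^n}.
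\end{equation}

For $0\le i\le n+1$ let $\xi_i=(1,i)$ and $c_i=(-1)^i\binom{n+1}i$. Then $\sum_ic_i\xi_i^{\otimes n}=0$. Let $\epsilon_0=1$ and $\epsilon_i=0$ for $1\le i\le n+1$. Extend these three sequences with period $n+2$, and put
\[
LX=\prod_{i=1}^{n+1}\Big(\partial_1-\frac1i\partial_2\Big)X^1 .
\]
For each $j$, the function $LX-\epsilon_j\partial_1^n\Div X$ is the derivative, in the direction orthogonal to $\xi_j$, of a linear combination $Y_j$ of $n$-th derivatives of $X$. Fix smooth $1$-periodic functions $\beta$ and $\sigma$ such that $\beta\ge0$ has mean $1$, and $\sigma^{(n)}$ has mean $0$ and equals $1$ near $\supp\beta$.

We construct $w_j,F_j\in C_c^\infty(O)$ with $w_j\ge0$, and open sets $O_j\subset O$ containing $\supp w_j$, such that
\begin{equation}\label{e:ind}
D^nF_j=\sum_{i<j}c_i\xi_i^{\otimes n}\quad\text{on }O_j .
\end{equation}
The sums on the right are periodic in $j$, hence bounded. Start with $F_0=0$, $O_0=O$ and $\int w_0=1$. At step $j$, take $\eta\in C_c^\infty(O_j)$ with $0\le\eta\le1$ and $\eta=1$ near $\supp w_j$, and set
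\[
w_{j+1}=w_j\,\beta(N\xi_j\cdot x),\qquad F_{j+1}=F_j+c_jN^{-n}\eta\,\sigma(N\xi_j\cdot x).
\]
Then \eqref{e:ind} holds for $j+1$ on a neighborhood $O_{j+1}$ of $\supp w_{j+1}$. As $N\to\infty$:
\begin{itemize}
\item $\sup|D^nF_{j+1}|\le\max\{\sup|D^nF_j|,C\}+o(1)$, with $C$ independent of $j$;
\item $\int w_{j+1}=\int w_j+o(1)$, and $\int w_l\,\partial_1^n(F_{j+1}-F_j)=o(1)$ for $l\le j$;
\item $\int(w_{j+1}-w_j)(LX-\epsilon_j\partial_1^n\Div X)=o(1)$, uniformly for $\|X\|_{W^{n+1,\infty}(O)}\le1$.
\end{itemize}
For the last point, integrate by parts in the direction orthogonal to $\xi_j$. This leaves the integral of $\beta(N\xi_j\cdot x)-1$ against the product of $Y_j$ and a derivative of $w_j$. That product is uniformly Lipschitz, so the integral is $O(1/N)$.

Choose $N$ so that all these errors are at most $2^{-j-2}$. Then $\|F_j\|_{C^n}\le C$ and $\frac12\le\int w_j\le2$ for all $j$. By \eqref{e:ind}, for $j\le J$,
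\[
\int w_j\,\partial_1^nF_J=\Big(\sum_{i<j}c_i\Big)\int w_j+O(2^{-j}).
\]
If $\epsilon_j=1$, then $\sum_{i<j}c_i=0$ and $c_j=1$. For such $j<J$ we get $\int(w_{j+1}-w_j)\partial_1^nF_J\ge\frac12-C2^{-j}$. Let $X$ solve $\Div X=F_J$ with the bound \eqref{e:baire}. Summing over $j<J$ gives
\[
\int(w_J-w_0)\,LX\ge\frac J{2(n+2)}-C .
\]
By \eqref{e:baire} the left-hand side is bounded independently of $J$, a contradiction.
\end{proof}

\end{document}
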